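\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\Id}{{\operatorname{Id}}}
\newcommand{\vol}{{\operatorname{vol}}}
\newcommand{\Ric}{{\operatorname{Ric}}}
\newcommand{\orb}{{\operatorname{orb}}}

\begin{document}

\title[Hearing metric, potential and singularities]
{Hearing the metric, the potential and isolated singularities in dimension four}
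\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on closed Riemannian orbifolds with isolated
singular points, where the orbifold, the metric and the potential are all unknown.
Suppose that such an operator is isospectral to the Laplacian of a four-manifold $X$
which has constant nonzero curvature or is the complex projective plane. We show that
there are no singular points, that the potential vanishes, and that the metric is
locally isometric to that of $X$. For $S^4$, $\RP^4$ and $\CP^2$ the isometry is
global. The main tool is an identity obtained by using the ground state as a conformal
factor. It also bounds the number of singular points whenever $X$ is an Einstein
four-manifold. An example shows that for general $X$ the potential need not vanish.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
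The subject of this paper is an inverse spectral problem with three unknowns: a space
which may have singular points, a Riemannian metric on it, and a potential.

Throughout, $(\O,g)$ is a closed connected Riemannian orbifold with a finite, possibly
empty, set of singular points. Near a singular point $p$ it is the quotient of a
Riemannian ball by a finite group $\Gamma_p$ of isometries, each nontrivial element of
which fixes only the center. A function on $\O$ is smooth if its lifts to these balls
are smooth. Let $\Delta_g$ be the nonnegative Laplacian on functions and $V$ a smooth
real function. The Schr\"odinger operator $L=\Delta_g+V$ has eigenvalues
$\lambda_0(L)<\lambda_1(L)\le\lambda_2(L)\le\ldots\to\infty$, and $\lambda_0(L)$ has a
positive eigenfunction, the ground state. We call $L$ isospectral to a closed connected
Riemannian manifold $X$ if these numbers are the eigenvalues $\lambda_j(X)$ of the
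Laplacian of $X$.

What does this imply about $\O$, $g$ and $V$? Each of the three questions has been
studied separately.

Suppose first that $\O$ is a manifold and $V=0$. Extending work of M.~Berger
(see~\cite{BGM}), S.~Tanno \cite{Ta} showed that the spectrum detects constant
curvature in dimensions up to five and determines the round sphere in dimensions up to
six. He also characterized $\CP^n$ among K\"ahler manifolds for $n\le6$, and K.~Liu and
H.~Xu \cite{LX} have recently done so for all $n$. It is classical that a four-manifold
isospectral to an Einstein manifold is Einstein if the two have the same Euler
characteristic; see~\cite{BGM}.

If the metric is known and only $V$ is unknown, then $V=0$. This is the theorem of
V.~Ambarzumian \cite{Am}, in the form for manifolds given by E.B.~Davies \cite{Da}. Its
proof compares the ground state with the mean value of $V$, which can be read off from
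the spectrum only if the total scalar curvature is known. For an unknown metric the
conclusion is false in general (Example~\ref{ex:torus}).

Finally, for $V=0$, C.~Gordon and J.P.~Rossetti \cite{GR} showed that a singular
orbifold is not isospectral to a manifold with which it has a common Riemannian
covering. E.~Dryden, C.~Gordon, S.~Greenwald and D.~Webb \cite{DGGW} showed that
singular strata of odd codimension can be heard. Isolated points in dimension four are
not covered by their result, because they contribute to the same term of the heat trace
as the curvature.

It is natural to ask whether the standard four-dimensional models can be recognized when
none of the three data is given. We prove that this is so for spherical and hyperbolic
four-manifolds, up to local isometry, and for the complex projective plane. In
particular, \emph{the spectra of $S^4$, $\RP^4$ and $\CP^2$ belong to no other
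Schr\"odinger operator on any closed connected orbifold with isolated singularities.}
No assumption is made on the dimension, topology or curvature of $\O$, or on the size of
$V$. Our results stop short of arbitrary orbifolds, since we do not treat singular
strata of positive dimension. For flat models we exclude singular points but do not
prove that the potential vanishes.

The paper is organized as follows.

In Section~\ref{sec:identity} we recall the heat trace expansion and combine it with the
Gauss--Bonnet formula for two metrics, $g$ and its conformal change by the ground state.
Conformal changes by a first eigenfunction are a familiar device in dimension four;
see M.~Gursky \cite{Gu}. Here the result is an identity all of whose terms are
nonnegative (Theorem~\ref{thm:identity}). It bounds the number of singular points
(Corollary~\ref{cor:bounds}) and settles the case of constant curvature
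(Theorem~\ref{thm:const}).

In Section~\ref{sec:cp2} we treat the complex projective plane (Theorem~\ref{thm:cp2}).
Here the heat invariants have to be supplemented by the signature, which we obtain from
the periodicity of the geodesic flow. The passage from eigenvalue clusters to periodic
geodesics goes back to J.J.~Duistermaat and V.~Guillemin \cite{DG}. It is also used for
rigidity questions by S.~Zelditch \cite{Ze} and, to find the cohomology of an
isospectral K\"ahler manifold, in \cite{LX}. We conclude with applications to weighted
and conformal Laplacians.

\section{A spectral identity in dimension four}
\label{sec:identity}

\noindent
Our arguments need somewhat less than equality of all eigenvalues.

\begin{definition}
\label{def:asymp}
Let $X$ be a closed connected Riemannian four-manifold. We call $L=\Delta_g+V$
\emph{asymptotically isospectral} to $X$ if
$$
\lambda_0(L)=0\quad\mbox{and}\quad
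\lambda_j(L)-\lambda_j(X)=o(j^{-1/2})\mbox{ as }j\to\infty .
$$
\end{definition}

By Weyl's law, $\O$ then has dimension four, and both eigenvalue sequences are bounded
below by $Cj^{1/2}$ for some $C>0$. We have
$$
\bigl|e^{-t\lambda_j(L)}-e^{-t\lambda_j(X)}\bigr|
\le t\,|\lambda_j(L)-\lambda_j(X)|\,e^{-Ctj^{1/2}},
$$
and $\sum_{j\ge1}j^{-1/2}e^{-Ctj^{1/2}}=O(1/t)$. It follows that
\begin{equation}
\label{traces}
\sum_je^{-t\lambda_j(L)}-\sum_je^{-t\lambda_j(X)}\to0\quad\mbox{as }t\searrow0 .
\end{equation}

\begin{notrems}
\label{not:curv}\ \\
(i) Let $R$, $W$, $E$ and $s$ be the curvature tensor, the Weyl tensor, the trace-free
Ricci tensor and the scalar curvature of $g$. We use full tensor norms, so that in
dimension four
$$
|R|^2=|W|^2+2|E|^2+\tfrac16s^2,\qquad |\Ric|^2=|E|^2+\tfrac14s^2 .
$$
The number $w:=\int_\O|W|^2$ depends only on the conformal class of $g$. We write $w_X$
and $s_X$ for the corresponding data of $X$.\\
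(ii) Let $N$ be the number of singular points, and put $m_p:=\#\Gamma_p$. The orbifold
Euler characteristic is $\chi_\orb=\chi(\O)-\sum_p(1-1/m_p)$, where $\chi(\O)$ is that
of the underlying space. The Gauss--Bonnet formula \cite{Sa} reads
\begin{equation}
\label{gb}
32\pi^2\chi_\orb=w-2\int_\O|E|^2+\frac16\int_\O s^2 .
\end{equation}
(iii) Regarding $\Gamma_p$ as a subgroup of $O(4)$, define
$$
K:=\sum_p\frac1{m_p}\sum_{\gamma\in\Gamma_p\setminus\{\Id\}}\frac1{\det(\Id-\gamma)} .
$$
No $\gamma\ne\Id$ has the eigenvalue $1$, so $0<\det(\Id-\gamma)\le16$. Hence
\begin{equation}
\label{kbound}
K\ge\frac1{16}\sum_p\Bigl(1-\frac1{m_p}\Bigr)\ge\frac N{32} .
\end{equation}
(iv) Let $c$ be the mean value of $s/6-V$ over $\O$, and put $q:=V+c-s/6$. Thus
$\int_\O q=0$.
\end{notrems}

\begin{proposition}[\cite{Gi}, \cite{Do}, \cite{DGGW}]
\label{prop:heat}
If $\dim\O=4$ then, as $t\searrow0$,
$$
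\sum_je^{-t\lambda_j(L)}=e^{ct}\Bigl(\frac{\vol(\O)}{16\pi^2t^2}+\zeta+o(1)\Bigr),
$$
where
$$
16\pi^2\zeta=\int_\O\Bigl(\frac12q^2+\frac1{180}\bigl(|R|^2-|\Ric|^2\bigr)\Bigr)
+16\pi^2K .
$$
\end{proposition}

The integral is the usual second heat invariant of $\Delta_g+V+c$; the first one is
$-\int q=0$. The term $K$ is computed in \cite{Do} and \cite{DGGW} for $V=0$, and we
recall why a potential does not change it. In a chart at $p$, the heat kernel on the
diagonal is, up to $O(t^\infty)$, the sum $\sum_{\gamma\in\Gamma_p}H_t(x,\gamma x)$. Here
$$
H_t(x,y)\sim(4\pi t)^{-2}e^{-d(x,y)^2/4t}\bigl(u_0(x,y)+tu_1(x,y)+\ldots\bigr)
$$
is the parametrix on the ball, and $u_0(x,x)=1$ for every potential. The term
$\gamma=\Id$ gives the curvature integrals. For $\gamma\ne\Id$ we have
$d(x,\gamma x)^2=|(\Id-\gamma)x|^2+O(|x|^3)$ in normal coordinates. By Laplace's method,
the integral of $H_t(x,\gamma x)$ over the ball tends to $1/\det(\Id-\gamma)$. Passing to
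the quotient divides this by $m_p$.

The following identity is the basis of everything else in the paper.

\begin{theorem}
\label{thm:identity}
Let $X$ be a closed connected Einstein four-manifold, and let $L=\Delta_g+V$ on $\O$ be
asymptotically isospectral to $X$. Let $\phi>0$ be a ground state of $L$. Let $\hat E$
be the trace-free Ricci tensor of $\hat g:=\phi^2g$, and put
$\hat e:=\int_\O|\hat E|_{\hat g}^2\,dv_{\hat g}$. Then $\vol(\O)=\vol(X)$, $c=s_X/6$, and
\begin{align}
\label{weylid}
w_X&=w+\hat e+87\int_\O q^2+2880\pi^2K,\\
\label{eulerid}
\chi(X)&=\chi_\orb+\frac3{32\pi^2}\Bigl(\hat e+27\int_\O q^2\Bigr)+90K .
\end{align}
\end{theorem}

\begin{proof}
By (\ref{traces}) and Proposition~\ref{prop:heat}, the numbers $v:=\vol(\O)$, $c$ and
$\zeta$ are the same for $L$ as for the Laplacian of $X$. In particular $c=s_X/6$. We
compute $\zeta$ in two ways.

By \ref{not:curv}(i) and (\ref{gb}),
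$$
\int_\O\bigl(|R|^2-|\Ric|^2\bigr)=w+\int_\O\Bigl(|E|^2-\frac1{12}s^2\Bigr)
=\frac32w-16\pi^2\chi_\orb .
$$
Therefore
\begin{equation}
\label{first}
16\pi^2\zeta=\frac1{120}w-\frac{4\pi^2}{45}\chi_\orb+\frac12\int_\O q^2+16\pi^2K .
\end{equation}

Since $\lambda_0(L)=0$, we have $\Delta_g\phi=-V\phi$. The scalar curvature of $\hat g$
is thus
\begin{equation}
\label{shat}
\hat s=\phi^{-3}(6\Delta_g\phi+s\phi)=\phi^{-2}(s-6V)=6\phi^{-2}(c-q).
\end{equation}
As $dv_{\hat g}=\phi^4dv_g$ and $\int q=0$, we get
$$
\int_\O\hat s^2\,dv_{\hat g}=36\Bigl(c^2v+\int_\O q^2\Bigr),
$$
in which $\phi$ no longer appears. Formula (\ref{gb}) for $\hat g$ now gives
$$
w=32\pi^2\chi_\orb+2\hat e-6c^2v-6\int_\O q^2 .
$$
Inserting this into (\ref{first}), we obtain
\begin{equation}
\label{second}
16\pi^2\zeta=\frac{8\pi^2}{45}\chi_\orb-\frac1{20}c^2v+\frac1{60}\hat e
+\frac9{20}\int_\O q^2+16\pi^2K .
\end{equation}

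Both formulas also hold for the Laplacian of $X$. There the ground state is constant,
and $q$, $\hat e$ and $K$ vanish. Comparing the two instances of (\ref{second}) gives
(\ref{eulerid}). Comparing the two instances of (\ref{first}) gives
$$
\chi_\orb=\chi(X)+\frac3{32\pi^2}\Bigl(w-w_X+60\int_\O q^2\Bigr)+180K .
$$
Adding this to (\ref{eulerid}) and multiplying by $32\pi^2/3$ yields (\ref{weylid}).
\end{proof}

\begin{corollary}
\label{cor:bounds}
In the situation of Theorem~\ref{thm:identity} the following hold.
\begin{itemize}
\item[(i)] The number of singular points satisfies
$$
N\le\frac{w_X}{90\pi^2}\quad\mbox{and}\quad\chi(\O)+\frac{37}{16}N\le\chi(X).
$$
\item[(ii)] Suppose that $s_X\ne0$, and that $w\ge w_X$ or $\chi(\O)\ge\chi(X)$. Then
$\O$ is a manifold, $V=0$, the metric $g$ is Einstein with scalar curvature $s_X$, and
$w=w_X$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The first inequality follows from (\ref{weylid}) and (\ref{kbound}). The second
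follows from (\ref{eulerid}), because (\ref{kbound}) gives
\begin{equation}
\label{chik}
\chi_\orb+90K\ge\chi(\O)+\frac{37}8\sum_p\Bigl(1-\frac1{m_p}\Bigr)
\ge\chi(\O)+\frac{37}{16}N .
\end{equation}

(ii) If $w\ge w_X$, then (\ref{weylid}) shows that $N=0$, $\hat e=0$ and $q=0$. If
$\chi(\O)\ge\chi(X)$, the same follows from (\ref{eulerid}) and (\ref{chik}). In both
cases $w=w_X$ by (\ref{weylid}).

The metric $\hat g$ is Einstein, so $\hat s$ is constant. By (\ref{shat}) we have
$\hat s=s_X\phi^{-2}$. Since $s_X\ne0$, the function $\phi$ is constant. Hence $g$ is
Einstein and $V=-\Delta_g\phi/\phi=0$. Finally, $q=0$ gives $s=6c=s_X$.
\end{proof}

\begin{theorem}
\label{thm:const}
Let $X$ be a closed connected four-manifold of constant curvature $\kappa\ne0$, and let
$L=\Delta_g+V$ on $\O$ be asymptotically isospectral to $X$. Then $\O$ is a manifold,
$V=0$, and $g$ has constant curvature $\kappa$. If $\kappa>0$, then $(\O,g)$ is
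isometric to $X$.
\end{theorem}

\begin{proof}
Here $w_X=0$, so Corollary~\ref{cor:bounds}(ii) applies. It shows that $\O$ is a
manifold, that $V=0$, and that $g$ is Einstein with $s=12\kappa$ and $W=0$. Thus $g$ has
constant curvature $\kappa$. For $\kappa>0$ the only closed four-manifolds of this
curvature are the sphere and the real projective space, and their volumes differ.
\end{proof}

\begin{example}
\label{ex:small}
By Corollary~\ref{cor:bounds}(i), singular points are excluded as soon as
$w_X<90\pi^2$. Using (\ref{gb}) one finds $w_X=0$ for flat manifolds, $w_X=48\pi^2$ for
$\CP^2$ and for complex hyperbolic surfaces with $\chi=3$, and $w_X=256\pi^2/3$ for the
product of two round spheres of equal radius. So none of these manifolds, and no
manifold covered by one of them, is isospectral to a Schr\"odinger operator on an
orbifold whose singular set is finite and nonempty.
\end{example}

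\begin{remark}
If $X$ is flat, then (\ref{weylid}) shows that $\O$ is a manifold, that $\hat g$ is flat,
and that $V=s/6$. If $V=0$ is known, then $\phi$ is constant and $g$ is flat. In general
the argument stops here, since the conformal Laplacian of any metric conformal to that
of $X$ and of the same volume has the same values of $\lambda_0$, $v$, $c$ and $\zeta$.
\end{remark}

Some hypothesis on $X$ is needed in order to conclude that the potential vanishes. The
next example shows this by comparing two operators one Fourier mode at a time, as in the
torus action method of C.~Gordon \cite{Go}.

\begin{example}
\label{ex:torus}
Let $0<b<1$, and let $x,y_1,y_2$ be the coordinates on $T^3=(\R/2\pi\Z)^3$. Writing
$\partial_i=\partial/\partial y_i$, define
\begin{align*}
A&:=-\partial_x^2-(1+b\cos x)\partial_1^2-(1-b\cos x)\partial_2^2
-2b\sin x\,\partial_1\partial_2,\\
A'&:=-\partial_x^2-(1+b\cos x)(\partial_1^2+\partial_2^2).
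\end{align*}
Let $\mu=|\mu|(\cos\vartheta,\sin\vartheta)\in\Z^2$. On functions of the form
$u(x)e^{i\langle\mu,y\rangle}$ these operators act as
$$
-\partial_x^2+|\mu|^2\bigl(1+b\cos(x-2\vartheta)\bigr)\quad\mbox{and}\quad
-\partial_x^2+|\mu|^2(1+b\cos x),
$$
which differ by a translation of the circle. So $A$ and $A'$ are isospectral.

The coefficient matrix of $A$ has the constant determinant $1-b^2$, and hence $A$ is the
Laplacian of a Riemannian metric. On the other hand, let $f:=(1+b\cos x)^{-1/2}$ and
$g':=dx^2+f^2(dy_1^2+dy_2^2)$. Then $f\Delta_{g'}f^{-1}=A'+f''/f$. Thus a Laplacian is
isospectral to $\Delta_{g'}-f''/f$, whose potential is not constant. Taking the product
with a circle gives an example in dimension four.
\end{example}

\section{The complex projective plane}
\label{sec:cp2}

\noindent
We normalize the Fubini--Study metric so that its sectional curvatures fill the interval
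$[1,4]$. Then $\CP^2$ has scalar curvature $24$ and volume $\pi^2/2$, and its distinct
eigenvalues are $4k(k+2)$ with $k\ge0$; see \cite{BGM}.

On a closed oriented four-manifold of signature $\tau$ one has
\begin{equation}
\label{sign}
48\pi^2\tau=\int\bigl(|W^+|^2-|W^-|^2\bigr).
\end{equation}
In view of Corollary~\ref{cor:bounds}(ii), our task is to show that an isospectral
manifold has nonzero signature. We will use two known theorems. The first is the version
of the Bott--Samelson theorem due to L.~B\'erard-Bergery; the second is due to
N.~Hitchin and to T.~Friedrich and H.~Kurke.

\begin{theorem}[\cite{BB}, {\cite[Theorem 7.37]{Be1}}]
\label{thm:bs}
Let $M$ be a closed connected Riemannian manifold of dimension at least two. Suppose that
there are $p\in M$ and $T>0$ such that every unit speed geodesic starting at $p$ returns
to $p$ at time $T$. Then $\pi_1(M)$ is finite, and the ring $H^*(M;\Q)$ is generated by
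one element.
\end{theorem}

\begin{theorem}[{\cite[Theorem 13.30]{Be2}}]
\label{thm:hitchin}
A closed connected oriented Einstein four-manifold with $s>0$ and $W^-=0$ is, up to
scaling, isometric to the round sphere or to $\CP^2$.
\end{theorem}

Let $\Phi_t$ denote the geodesic flow on the unit tangent bundle. The argument for the
next lemma is standard; compare \cite{DG}.

\begin{lemma}
\label{lem:periodic}
If $L=\Delta_g+V$ on a closed connected manifold $M$ is asymptotically isospectral to
$\CP^2$, then $\Phi_\pi=\Id$.
\end{lemma}

\begin{proof}
The operator $P:=(L+4)^{1/2}$ is a self-adjoint pseudodifferential operator of order one
with principal symbol $|\xi|_g$. Since $4k(k+2)+4=(2k+2)^2$, the distance from its $j$-th
eigenvalue to $2\Z$ tends to zero. Hence $U:=e^{i\pi P}$ differs from the identity by a
compact operator.

Let $B$ be a classical pseudodifferential operator of order zero with principal symbol
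$\sigma$. Then $UBU^{-1}-B$ is compact. By Egorov's theorem it is a pseudodifferential
operator of order zero with principal symbol $\sigma\circ\Phi_\pi-\sigma$, and
compactness forces this symbol to vanish. As $\sigma$ is arbitrary, $\Phi_\pi=\Id$.
\end{proof}

The following lemma is a variant of A.~Weinstein's computation \cite{We} of the volume
of a manifold whose geodesics are closed. We allow geodesics of different minimal
periods.

\begin{lemma}
\label{lem:volume}
Let $Y$ be a closed Riemannian four-manifold with the integral homology of $S^4$. If
$\Phi_T=\Id$ for some $T>0$, then $T^4/(6\pi^2\vol(Y))$ is an integer.
\end{lemma}

\begin{proof}
Let $S$ be the unit tangent bundle of $Y$. Its Euler number is $2$. By the Gysin
sequence, the nonzero integral cohomology groups of $S$ are $H^0=\Z$, $H^4=\Z/2$ and
$H^7=\Z$. Let $y$ generate $H^7$.

The maps $\Phi_{Tt}$ define an action of $S^1=\R/\Z$ on $S$. Consider the Serre spectral
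sequence of the Borel fibration
$$
S\to S\times_{S^1}ES^1\to BS^1,\qquad H^*(BS^1;\Z)=\Z[u].
$$
Before the eighth page, the only differential which can be nonzero on $y$ takes values
in $E^{4,4}_2=\Z/2$. The only one which could reach $E^{8,0}$ starts from $E^{3,4}_2=0$.
Therefore $2y$ transgresses to $ku^4$ for some $k\in\Z$.

We compute the same transgression with real coefficients. Let $\alpha$ be the canonical
contact form on $S$, put $\theta:=\alpha/T$, and let $Z$ be the vector field generating
the circle action. Then $\theta(Z)=1$ and $\iota_Zd\theta=0$. In the Cartan model, with
differential $D=d-u\,\iota_Z$, we have
$$
D\Bigl(\theta\wedge\sum_{i=0}^3u^{3-i}(d\theta)^i\Bigr)
=(d\theta-u)\wedge\sum_{i=0}^3u^{3-i}(d\theta)^i=(d\theta)^4-u^4=-u^4,
$$
because $\dim S=7$. Here $u$ is, up to sign, the integral generator above. So the class
of $\theta\wedge(d\theta)^3$, which is $Iy$ with $I:=\int_S\theta\wedge(d\theta)^3$,
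transgresses to $-u^4$. It follows that $|I|\,|k|=2$.

Finally, $|\alpha\wedge(d\alpha)^3|$ is $3!$ times the Liouville measure, and
$\vol(S^3)=2\pi^2$. Thus $|I|=12\pi^2\vol(Y)/T^4$, and $|k|=T^4/(6\pi^2\vol(Y))$.
\end{proof}

\begin{theorem}
\label{thm:cp2}
Let $\O$ be a closed connected Riemannian orbifold with at most isolated singular
points. If $L=\Delta_g+V$ on $\O$ is asymptotically isospectral to $\CP^2$, then $V=0$
and $(\O,g)$ is isometric to $\CP^2$.
\end{theorem}

\begin{proof}
Since $w_{\CP^2}=48\pi^2<90\pi^2$, Corollary~\ref{cor:bounds}(i) shows that $\O$ is a
manifold $M$. Its volume is $\pi^2/2$ by Theorem~\ref{thm:identity}.

By Lemma~\ref{lem:periodic} and Theorem~\ref{thm:bs}, the order $d$ of $\pi_1(M)$ is
finite. The geodesic flow of the universal covering $\tilde M$ therefore has period
$d\pi$. Applying Theorem~\ref{thm:bs} to $\tilde M$, we obtain $b_2(\tilde M)\le1$.
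Moreover,
$$
d\,\chi(M)=\chi(\tilde M)=2+b_2(\tilde M).
$$

Suppose that $b_2(\tilde M)=0$. Then $d\in\{1,2\}$. The second homology group of a closed
simply connected four-manifold is free, so $\tilde M$ has the integral homology of $S^4$.
Lemma~\ref{lem:volume}, with $T=d\pi$ and $\vol(\tilde M)=d\pi^2/2$, shows that $d^3/3$
is an integer. This is a contradiction.

Hence $b_2(\tilde M)=1$ and $d\in\{1,3\}$. A deck transformation of order three would act
trivially on the rational cohomology of $\tilde M$, whose nonzero groups are
one-dimensional. It would thus have Lefschetz number $3$, and therefore a fixed point. So
$d=1$. Consequently $M$ is simply connected with $b_2(M)=1$, and we may orient it so
that $\tau=1$.

Now (\ref{sign}) gives $w\ge48\pi^2=w_{\CP^2}$. By Corollary~\ref{cor:bounds}(ii) we have
$V=0$, the metric $g$ is Einstein with scalar curvature $24$, and $w=48\pi^2$. Using
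(\ref{sign}) once more, we get $W^-=0$. Since $b_2(M)=1$, Theorem~\ref{thm:hitchin} shows
that $(M,g)$ is isometric to $\CP^2$; the scale is fixed by the scalar curvature.
\end{proof}

Two other natural operators are Schr\"odinger operators in disguise. The weighted
Laplacian of a smooth function $h$ is $f\mapsto\Delta_gf+\langle\nabla h,\nabla f\rangle$,
acting on $L^2(e^{-h}dv_g)$. The conformal Laplacian in dimension four is $\Delta_g+s/6$.

\begin{corollary}
\label{cor:other}
Let $X$ be $S^4$, $\RP^4$ or $\CP^2$ with its standard metric, and let $(\O,g)$ be a
closed connected four-dimensional orbifold with at most isolated singular points.
\begin{itemize}
\item[(i)] If the weighted Laplacian of $h$ is isospectral to $X$, then $h$ is constant
and $(\O,g)$ is isometric to $X$.
\item[(ii)] If the conformal Laplacians of $\O$ and $X$ are isospectral, then $(\O,g)$ is
isometric to $X$.
\end{itemize}
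\end{corollary}

\begin{proof}
(i) Multiplication by $e^{-h/2}$ conjugates the weighted Laplacian to an operator
$\Delta_g+V$ which annihilates $e^{-h/2}$. By Theorems~\ref{thm:const} and~\ref{thm:cp2},
$(\O,g)$ is isometric to $X$ and $V=0$. So $e^{-h/2}$ is harmonic, and hence constant.

(ii) Apply the same theorems with $V=(s-s_X)/6$.
\end{proof}

\begin{remark}
(i) We do not know whether Theorems~\ref{thm:const} and~\ref{thm:cp2} remain true for
orbifolds with two-dimensional singular strata. Such a stratum contributes to $\zeta$ an
integral of curvature along the stratum, which has no fixed sign and is not controlled by
the terms in (\ref{weylid}).

(ii) The proof of Theorem~\ref{thm:identity} is tied to dimension four. There the
integral of $\hat s^2$ is independent of the ground state, and the Gauss--Bonnet formula
relates it to the second heat invariant. Our method gives no information on spheres or
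projective spaces of higher dimension.
\end{remark}

\end{document}
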